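# Stable solutions of fractional elliptic systems and stable nonlocal cones in dimension four, under a symmetry assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bounded stable solutions of orientable systems $(-\Delta)^{s_i}u_i=H_{u_i}(\mathbf u)$ in $\mathbf R^n$, $n\le4$, with an arbitrary nonlinearity and arbitrary orders $s_i\in(0,1)$. We prove that each component is one-dimensional if $\mathbf u$ is invariant under a circle of rotations, or under the finite symmetry group of a regular polygon with at least $52$ sides. Under the same assumption, stable nonlocal minimal cones in $\mathbf R^4$ are flat for every order, and the fractional De Giorgi conjecture holds in $\mathbf R^5$. The new tool is a Hardy inequality along level curves, in which finitely many mirrors replace rotation invariance.

## 1. Introduction and main results

This paper concerns the system
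$$(-\Delta)^{s_i}u_i=H_{u_i}(\mathbf u)\quad\text{in }\mathbf R^n,\qquad i=1,\dots,m,\tag{1.1}$$
where $0<s_i<1$ and $H\in C^{2,\gamma}(\mathbf R^m)$ with $\gamma>\max(0,1-2\min_i s_i)$. By [CaS], the Poisson extensions $v_i$ of the components solve
$$\operatorname{div}(y^{a_i}\nabla v_i)=0\ \text{ in }\mathbf R^{n+1}_+,\qquad-\lim_{y\to0}y^{a_i}\partial_yv_i=d_iH_{u_i}(\mathbf u),\tag{1.2}$$
with $a_i=1-2s_i$ and $d_i=d(s_i)>0$.

Fazly and Sire [FS] obtained De Giorgi type theorems for (1.1) when $n=2$, and when $n=3$ and $\min_i s_i\ge1/2$. For scalar equations with $s=1/2$, Figalli and Serra [FiS] classified the stable solutions in $\mathbf R^3$. For the Allen–Cahn nonlinearity, De Giorgi's conjecture has now been proved up to dimension eight, in [O] for $s=1$ and in [GJ+] for $1/2\le s<1$.

For $s<1/2$, Cabré, Cinti and Serra [CCS] reduced the conjecture in $\mathbf R^{n+1}$ to the flatness of stable nonlocal minimal cones in dimensions up to $n$. Thompson [T] proved flatness in $\mathbf R^3$ for every order. Dipierro, Serra, Tsiamis and Valdinoci [DSTV] proved it for $3\le n\le7$ when $s$ is close enough to $1/2$. It fails in $\mathbf R^7$ for small $s$ [DPW].

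The first unresolved dimension for cones is therefore four. **We do not resolve it in general.** We treat every order, and every nonlinearity in (1.1), but only under the symmetry assumption of Definition 1.2.

**Definition 1.1.** A bounded solution of (1.1) is *orientable* if there are signs $\theta_i\in\{\pm1\}$ such that $\theta_i\theta_jH_{u_iu_j}(\mathbf u)\ge0$ for $i\ne j$. It is *stable* if
$$\sum_{i,j}\int_{\mathbf R^n}H_{u_iu_j}(\mathbf u)\zeta_i\zeta_j\le\sum_i[\zeta_i]_{s_i}^2,\qquad[\zeta]_s:=\|(-\Delta)^{s/2}\zeta\|_{L^2},\tag{1.3}$$
for all compactly supported Lipschitz functions $\zeta_i$.

The pointwise-stable and $H$-monotone solutions of [FS] have both properties.

**Definition 1.2.** Let $2\le n\le4$. A group $G\subset O(n)$ is *admissible* if one of the following holds.

- **(a)** $G$ is a nontrivial one-parameter group of rotations.
- **(b)** In suitable coordinates, $G$ is the dihedral group of a regular $N$-gon, $N\ge52$, acting on $(x_1,x_2)$ and fixing the other variables.

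**Definition 1.3.** Let $0<s<1/2$ and $K(x,z)=|x-z|^{-n-2s}$. Let $E\subset\mathbf R^n$ be a cone such that $\Sigma=\partial E\setminus\{0\}$ is nonempty and smooth, with outer normal $\nu$ and area measure $\sigma$. We call $E$ a *stable cone of order $2s$* if
$$\mathrm{P.V.}\int(\chi_{E^c}-\chi_E)(z)K(x,z)\,dz=0\qquad\text{for }x\in\Sigma,$$
and if, for every $\xi\in C_c^\infty(\Sigma)$,
$$\iint K|\nu(x)-\nu(z)|^2\xi(x)^2\,d\sigma d\sigma\le\iint K(\xi(x)-\xi(z))^2\,d\sigma d\sigma.\tag{1.4}$$

**Notation.**

1. We write $X=(x,y)$ and $C_R=B_R\times(0,R)$. Polar coordinates in the $(x_1,x_2)$-plane are $(\rho,\theta)$, and $\nabla'=(\partial_1,\partial_2)$.
2. For a vector field $Y$ we set $\mathcal S(Y)=|\nabla Y|^2-|\nabla|Y||^2=|Y|^2|\nabla(Y/|Y|)|^2$ where $Y\neq0$, and $\mathcal S(Y)=0$ elsewhere.
3. In case (a) we choose coordinates in which $G$ is generated by $(-x_2,x_1,-\omega x_4,\omega x_3)$ with $|\omega|\le1$. For $n\le3$ only the first two entries are nonzero.
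4. We put $r=|X|$ in case (a) and $r=\rho$ in case (b).

### 1.1. Main results

Our first theorem is a symmetry result for (1.1).

**Theorem 1.1.** *Let $2\le n\le4$ and $s_1,\dots,s_m\in(0,1)$. Let $\mathbf u$ be a bounded, orientable, stable solution of (1.1) that is invariant under an admissible group. Then each $u_i$ is a function of one Euclidean variable.*

The second is its geometric counterpart.

**Theorem 1.2.** *Let $0<s<1/2$. A stable cone of order $2s$ in $\mathbf R^4$ that is invariant under an admissible group is a half-space. In particular, the symmetry group of a non-flat stable cone in $\mathbf R^4$ is finite.*

Together they give the following case of De Giorgi's conjecture. No assumption is made on the limits at infinity.

**Theorem 1.3.** *Let $0<s<1/2$, and let $u:\mathbf R^5\to(-1,1)$ solve $(-\Delta)^su=u-u^3$ with $\partial_5u>0$. If $u$ is invariant under an admissible group acting on $(x_1,\dots,x_4)$, then $u$ is one-dimensional.*

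**Remark 1.1.** Case (a) adapts the method of Cabré and Capella [CC], which has been applied to nonlocal problems in [CDDS, SP, FR]. That method differentiates along the orbits of the group, so it is unavailable for finite groups. The new ingredient is Lemma 3.1, which handles case (b). The number $52$ has not been optimized. It does not depend on $m$, $H$ or the orders.

## 2. Preliminary results

Throughout this section $\mathbf u$ is bounded, orientable and stable. Replacing $u_i$ by $\theta_iu_i$, we assume that $H_{ij}:=H_{u_iu_j}(\mathbf u)\ge0$ for $i\ne j$. The regularity theory of Cabré and Sire [CS] and the Poisson formula give
$$|\nabla_xv_i|\le\frac C{1+y},\qquad|D_x^2v_i|\le C.\tag{2.1}$$
We also use the trace inequality from [CaS],
$$[\zeta(\cdot,0)]_s^2\le d(s)^{-1}\int y^{1-2s}|\nabla\zeta|^2.\tag{2.2}$$

The first lemma is the geometric Poincaré inequality of [SZ, SV, FS], written for a part of the gradient.

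**Lemma 2.1.** *Let $P$ be an orthogonal projection of $\mathbf R^n$, and let $Y_i=P\nabla_xv_i$. For every Lipschitz $\eta$ with compact support in $\overline{\mathbf R^{n+1}_+}$,*
$$\sum_i\frac1{d_i}\int y^{a_i}\mathcal S(Y_i)\eta^2\le\sum_i\frac1{d_i}\int y^{a_i}|Y_i|^2|\nabla\eta|^2.\tag{2.3}$$

**Proof.** Differentiate (1.2) in $x$ and test with $\eta^2Y_i$. This gives
$$\begin{aligned}\sum_i\frac1{d_i}\int y^{a_i}\big(|\nabla(\eta Y_i)|^2-|Y_i|^2|\nabla\eta|^2\big)&=\sum_{i,j}\int_{\{y=0\}}H_{ij}\,Y_i\cdot Y_j\,\eta^2\\&\le\sum_{i,j}\int_{\{y=0\}}H_{ij}|Y_i||Y_j|\eta^2\\&\le\sum_i\big[\,|\eta Y_i|(\cdot,0)\big]_{s_i}^2,\end{aligned}\tag{2.4}$$
where the last step is (1.3). Apply (2.2) to $|\eta Y_i|$ and use $\mathcal S(\eta Y_i)=\eta^2\mathcal S(Y_i)$. $\square$

By (2.1),
$$\int_{C_R}y^{a_i}|\nabla_xv_i|^2\le CR^n.\tag{2.5}$$
In dimension four we need to gain a power of $R$ over (2.5). We use an idea of Cinti, Serra and Valdinoci [CSV]; see also [FiS].

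**Lemma 2.2.** *There is $\delta>0$ such that $\int_{C_R}y^{a_i}|\nabla_xv_i|^2\le CR^{n-\delta}$ for all $i$ and all $R\ge2$.*

**Proof.** Fix $k$ and put $w_i=\partial_ku_i$. Let $\eta\geq0$ equal $1$ in $C_R$, vanish outside $C_{2R}$, and satisfy $|\nabla\eta|\le C/R$. We use (2.4) with $Y_i=\partial_kv_i$, together with (2.2) and (2.5), and obtain
$$\sum_i\big([\eta w_i]_{s_i}^2-[\eta|w_i|]_{s_i}^2\big)\le CR^{n-2}.$$
By the Gagliardo formula, the $i$-th term is at least
$$cR^{-n-2s_i}\int_{B_R}w_i^+\int_{B_R}w_i^-.$$
The divergence theorem gives $|\int_{B_R}w_i|\le CR^{n-1}$. Hence $\int_{B_R}|\nabla u_i|\le CR^{n-1+s_i}$.

The constant does not depend on the center of the ball. Since the Poisson kernel is a probability density, the same bound holds for $\nabla_xv_i(\cdot,y)$. By (2.1),
$$\int_{C_R}y^{a_i}|\nabla_xv_i|^2\le CR^{n-1+s_i}\int_0^R\frac{y^{a_i}}{1+y}\,dy\le C\big(R^{n-s_i}+R^{n-1+s_i}\log R\big).\qquad\square$$

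## 3. A Hardy inequality along level curves

A radial function $w$ on the plane satisfies $\mathcal S(\nabla w)=|\nabla w|^2/\rho^2$. Finite symmetry gives no such pointwise bound, because level curves can contain segments. However, a regular level curve can cross a mirror only at a right angle. This is enough for an integral bound.

**Lemma 3.1.** *Let $w\in C^2(\mathbf R^2)$ be invariant under the dihedral group of a regular $N$-gon, $N\ge52$. Let $Y=\nabla w$ and $0<\beta\le1$. For every Lipschitz $\zeta$ with compact support in $\mathbf R^2\setminus\{0\}$,*
$$\int\rho^{-2\beta}\mathcal S(Y)\zeta^2\ge\beta\int\rho^{-2\beta-2}|Y|^2\zeta^2-C\int\rho^{-2\beta-1}|Y|^2|\zeta||\nabla\zeta|,\tag{3.1}$$
*where $C$ is an absolute constant.*

**Proof.** *Step 1: the level curves.* Put $g=|Y|$. On $\{g>0\}$ define the unit tangent $T$ and its angle $\alpha$ by
$$T=\frac{(-Y_2,Y_1)}g=\cos\alpha\,e_\rho+\sin\alpha\,e_\theta.$$
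Write $p=\cos\alpha$, $q=\sin\alpha$, $\kappa=\partial_T(\alpha+\theta)$ and $b=\partial_T\log g$. Then
$$\operatorname{div}(gT)=0,\qquad\partial_T\rho=p,\qquad\rho\,\partial_T\theta=q,\qquad\rho\,\partial_T\alpha=\rho\kappa-q.\tag{3.2}$$
Since $D^2w$ is symmetric, $\nabla g=D^2w\,Y/g$. Therefore
$$\mathcal S(Y)=|D^2w\,T|^2=|\partial_TY|^2=g^2(\kappa^2+b^2).\tag{3.3}$$

*Step 2: a vector field.* We may assume that the mirrors are the rays $\theta=k\pi/N$. Define a sawtooth function by
$$\lambda(\theta)=-66\Big(\theta-\frac{(k+\frac12)\pi}N\Big)\qquad\text{for }\frac{k\pi}N<\theta<\frac{(k+1)\pi}N.$$
Then $|\lambda|\le33\pi/N<2$. Set
$$B(\theta,\alpha)=-2p+4p^3+\lambda(\theta)p^2q,\qquad V=\rho^{-2\beta-1}g^2B\,T,$$
and put $V=0$ where $g=0$.

As a function of $Y$, the field $V$ is homogeneous of degree two and smooth for $Y\neq0$. So $V$ is $C^1$ in each closed sector minus the origin, and its derivative vanishes where $g=0$.

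The jump of $V$ across a mirror contains the factor $g^2p^2=(Y\cdot e_\theta)^2$. This factor vanishes on the mirror because $w$ is even across it. Hence $V$ is locally Lipschitz in $\mathbf R^2\setminus\{0\}$. This is the only use of the symmetry.

By (3.2), away from the mirrors,
$$\operatorname{div}V=\rho^{-2\beta-2}g^2\big[\rho bB+\rho\kappa B_\alpha-(2\beta+1)pB+q(B_\theta-B_\alpha)\big].$$
We combine this with (3.3) and complete the squares in $\rho b$ and $\rho\kappa$. The result is
$$\rho^{-2\beta}\mathcal S(Y)-\beta\operatorname{div}V\ge-\rho^{-2\beta-2}g^2\big[\beta(1-\beta)E_0+\beta^2E_1\big],\tag{3.4}$$
where
$$E_0=-pB+q(B_\theta-B_\alpha),\qquad E_1=E_0-2pB+\tfrac14(B^2+B_\alpha^2).$$

*Step 3: both $E_0$ and $E_1$ are at most $-1$.* We have
$$B_\theta=-66p^2q,\qquad B_\alpha=2q(1-6p^2)+\lambda p(3p^2-2).$$
Using $p^2+q^2=1$, we find
$$E_0=-2-50p^2q^2+2\lambda pq(1-2p^2)\le-2-50p^2q^2+4|pq|\le-1.$$
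In the same way,
$$E_1=-1+p^2\Big[(32p^2-58)q^2-4p^2+8\lambda pq(1-2p^2)+\frac{\lambda^2}4(8p^4-11p^2+4)\Big].$$
Now $|\lambda|\le2$ and $8p^4-11p^2+4\le4q^2+p^2$. So the bracket is at most
$$-22q^2+16|pq|-3p^2.$$
This is nonpositive because $8^2\le22\cdot3$.

Consequently (3.4) gives, almost everywhere,
$$\rho^{-2\beta}\mathcal S(Y)\ge\beta\operatorname{div}V+\beta\rho^{-2\beta-2}g^2.$$
Multiply by $\zeta^2$, integrate by parts and use $|B|\le4$. This proves (3.1). $\square$

The constant $\beta$ in (3.1) exceeds $\beta^2$ for every $\beta<1$. This gives the estimate behind both Theorem 1.1 and Theorem 1.2.

**Lemma 3.2.** *Let $v_1,\dots,v_m$ be smooth in $\{y>0\}$ and invariant under an admissible group. Put $Y_i=\nabla'v_i$ and*
$$d\mu=\sum_id_i^{-1}y^{a_i}|Y_i|^2\,dX.$$
*Let $0<\beta<1$ and let $\Omega\subset\overline{\mathbf R^{n+1}_+}$ be relatively open. Assume that $r^{-2\beta-2}\in L^1_{\rm loc}(\Omega,\mu)$, and that (2.3) holds for all Lipschitz $\eta$ with compact support in $\Omega$. Then, for every Lipschitz $\zeta$ with compact support in $\Omega$,*
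$$\int r^{-2\beta-2}\zeta^2\,d\mu\le C_\beta\int r^{-2\beta}|\nabla\zeta|^2\,d\mu.\tag{3.5}$$

**Proof.** Suppose first that $\zeta$ vanishes near $\{r=0\}$. We claim that
$$\sum_i\frac1{d_i}\int y^{a_i}r^{-2\beta}\mathcal S(Y_i)\zeta^2\ge\beta\int r^{-2\beta-2}\zeta^2d\mu-C\int r^{-2\beta-1}|\zeta||\nabla\zeta|\,d\mu.\tag{3.6}$$

In case (a), $Y_i/|Y_i|$ rotates with unit angular speed along the orbits of $G$, and the generator has length at most $|x|$. Hence $\mathcal S(Y_i)\ge|Y_i|^2/r^2$, and (3.6) follows.

In case (b), discarding the derivatives in $x_3,\dots,x_n,y$ can only decrease $\mathcal S(Y_i)$. We apply Lemma 3.1 on each plane where these variables are fixed, and integrate over them.

By (2.3) with $\eta=r^{-\beta}\zeta$, the left side of (3.6) is at most
$$\int\big(\beta^2r^{-2\beta-2}\zeta^2+2r^{-2\beta-1}|\zeta||\nabla\zeta|+r^{-2\beta}|\nabla\zeta|^2\big)d\mu.$$
Since $\beta>\beta^2$, Young's inequality gives (3.5).

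For general $\zeta$, apply this to $\zeta\min\{1,(r/\varepsilon-1)_+\}$. The additional term on the right is at most $C\int_{\{r<2\varepsilon\}}r^{-2\beta-2}\zeta^2d\mu$, which tends to zero. $\square$

## 4. Symmetry of stable solutions

**Proof of Theorem 1.1.** Let $Y_i=\nabla'v_i$. By symmetry, $Y_i$ vanishes on $\{x=0\}$ in case (a) and on $\{\rho=0\}$ in case (b). Thus $|Y_i|\le Cr$ by (2.1). Since $r\ge\rho$, Lemma 3.2 applies in the whole closed half-space for every $\beta\in(0,1)$.

Let $0\le\chi\le1$ equal $1$ in $C_R$, vanish outside $C_{2R}$, and satisfy $|\nabla\chi|\le C/R$. Take $\zeta=\chi^2$ in (3.5). Considering separately $r\le\varepsilon\chi R$ and $r>\varepsilon\chi R$, we see that
$$r^{-2\beta}\chi^2R^{-2}\le\varepsilon^2r^{-2\beta-2}\chi^4+\varepsilon^{-2\beta}R^{-2-2\beta}\chi^{2-2\beta}.$$
For small $\varepsilon$, the first term can be absorbed in the left side of (3.5). Lemma 2.2 then gives
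$$\int_{C_R}r^{-2\beta-2}d\mu\le CR^{-2-2\beta}\mu(C_{2R})\le CR^{n-\delta-2-2\beta}.$$
Since $n\le4$, the exponent is negative for $\beta$ close to $1$. Letting $R\to\infty$ shows that $\nabla'v_i\equiv0$ for all $i$. This proves the theorem when $n\le3$.

When $n=4$, the functions $v_i$ depend only on $(x_3,x_4,y)$. Use (2.3) with $P=\mathrm{Id}$ and the test function $\eta(x_3,x_4,y)\,\phi(x_1/L,x_2/L)$, where $0\not\equiv\phi\in C_c^\infty(\mathbf R^2)$. Dividing by $L^2$ and letting $L\to\infty$, we obtain (2.3) in $\mathbf R^3_+$.

In $\mathbf R^3_+$ the growth in (2.5) is quadratic. A logarithmic cutoff therefore gives $\mathcal S(\nabla_xv_i)\equiv0$. If $u_i$ is not constant, then $\nabla_xv_i$ has a fixed direction on some open set. Since $v_i$ is analytic in $\{y>0\}$, its horizontal derivatives orthogonal to that direction vanish identically. $\square$

## 5. Flatness of stable cones

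Let $E\subset\mathbf R^4$ be a stable cone of order $2s$, and let $a=1-2s>0$. Let $P_y(x)=c\,y^{2s}(|x|^2+y^2)^{-2-s}$ be the Poisson kernel, and set
$$v=P_y*\chi_{E^c},\qquad j=(\nu_1,\nu_2),\qquad Y=\nabla'v=P_y*(j\sigma).$$
Write $\Omega=\overline{\mathbf R^5_+}\setminus\{0\}$ and $D(X)=\operatorname{dist}(X,\partial E\times\{0\})$.

Since $\sigma(B_t(x))\le Ct^3$ for all $x$ and $t$, we have $|Y|\le P_y*\sigma\le C/D$. The set $\Sigma\times\{0\}$ has codimension two and $a>0$, so $y^a|Y|^2\in L^1_{\rm loc}(\Omega)$.

We first transfer the stability of $E$ to its extension.

**Lemma 5.1.** *For every Lipschitz $\eta$ with compact support in $\Omega$,*
$$\int y^a\mathcal S(Y)\eta^2\le\int y^a|Y|^2|\nabla\eta|^2.$$

**Proof.** We abbreviate $\eta=\eta(x,0)$ and $\tilde\eta=\eta(z,0)$, and use the same convention for other functions. For an $\mathbf R^2$-valued function $h$, put
$$\begin{aligned}F_h&=(\eta|h|-\tilde\eta|\tilde h|)^2-(h-\tilde h)\cdot(\eta^2h-\tilde\eta^2\tilde h)\\&=(\eta-\tilde\eta)^2\,h\cdot\tilde h-2\eta\tilde\eta\,\big(|h||\tilde h|-h\cdot\tilde h\big).\end{aligned}$$
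Translation invariance gives the Jacobi equation (see [T, (2.2)])
$$2\,\mathrm{P.V.}\!\int K(\nu-\tilde\nu)\,d\sigma(z)=\nu\int K|\nu-\tilde\nu|^2d\sigma(z).$$
Test its first two components with $\eta^2j$. By density, (1.4) applies to $\xi=\eta|j|$. Together these give
$$\iint KF_j\,d\sigma d\sigma\ge0.\tag{5.1}$$

Let $\varphi_\varepsilon$ be a standard mollifier in $\mathbf R^4$. Put $\sigma_\varepsilon=\varphi_\varepsilon*\sigma$, $j_\varepsilon=\varphi_\varepsilon*(j\sigma)$ and $Y_\varepsilon=P_y*j_\varepsilon$. We test the equation for $Y_\varepsilon$ with $\eta^2Y_\varepsilon$ and apply (2.2) to $\eta|Y_\varepsilon|$. This yields, with $c_s>0$,
$$\int y^a\big(|Y_\varepsilon|^2|\nabla\eta|^2-\mathcal S(Y_\varepsilon)\eta^2\big)\ge c_s\iint KF_{j_\varepsilon}\,dx\,dz.\tag{5.2}$$
As $\varepsilon\to0$, $Y_\varepsilon\to Y$ in $L^2_{\rm loc}(\Omega,y^a)$ and locally smoothly in $\{y>0\}$. By Fatou's lemma, it remains to show that the integral on the right of (5.2) converges to the one in (5.1).

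Let $\tau_\varepsilon=\varepsilon^{-1}\chi_{\{\operatorname{dist}(\cdot,\Sigma)<\varepsilon\}}$. We claim that, near the support of $\eta(\cdot,0)$,
$$|F_{j_\varepsilon}|\le C|x-z|^2\tau_\varepsilon(x)\tau_\varepsilon(z).\tag{5.3}$$
Only the second term of $F_{j_\varepsilon}$ needs comment. Where $\sigma_\varepsilon>0$, write $j_\varepsilon=\sigma_\varepsilon h_\varepsilon$. Then
$$0\le|j_\varepsilon||\tilde j_\varepsilon|-j_\varepsilon\cdot\tilde j_\varepsilon\le\tfrac12\sigma_\varepsilon\tilde\sigma_\varepsilon|h_\varepsilon-\tilde h_\varepsilon|^2.$$
If $|x-z|\ge\varepsilon$, the smoothness of $j$ gives $|h_\varepsilon-\tilde h_\varepsilon|\le C|x-z|$, and (5.3) follows.

If $|x-z|<\varepsilon$, let $j_0$ be the value of $j$ at a point of $\Sigma\cap B_\varepsilon(x)$, and put $e=j_\varepsilon-j_0\sigma_\varepsilon$. In $B_\varepsilon(x)$ we have
$$|e|\le C\varepsilon\sigma_\varepsilon,\qquad|\nabla e|\le C\varepsilon^{-1},\qquad|\nabla\sigma_\varepsilon|\le C\varepsilon^{-2}.$$
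We may assume $\sigma_\varepsilon\ge\tilde\sigma_\varepsilon>0$. Then
$$\sigma_\varepsilon|h_\varepsilon-\tilde h_\varepsilon|=\Big|e-\tilde e+(\tilde\sigma_\varepsilon-\sigma_\varepsilon)\frac{\tilde e}{\tilde\sigma_\varepsilon}\Big|\le\frac{C|x-z|}\varepsilon,$$
and (5.3) follows again.

Both $\tau_\varepsilon$ and $\sigma_\varepsilon$ give mass at most $Ct^3$ to any ball of radius $t$. Hence the region $|x-z|<t$ contributes $O(t^{1-2s})$, and the region $|x-z|>1/t$ contributes $O(t^{1+2s})$, uniformly in $\varepsilon$. On the remaining region we pass to the limit using the local weak convergences $j_\varepsilon\,dx\rightharpoonup j\sigma$ and $|j_\varepsilon|\,dx\rightharpoonup|j|\sigma$. $\square$

**Proof of Theorem 1.2.** Take $\beta=1-s$ and $d\mu=y^a|Y|^2dX$. We first check that $r^{-2\beta-2}\in L^1_{\rm loc}(\Omega,\mu)$. In case (a) this is clear.

In case (b), $j$ vanishes on $\Sigma\cap\{\rho=0\}$ by symmetry. So $\Sigma$ meets the plane $\{\rho=0\}$ transversally, and $|j(z)|\le C\rho(z)/|z|$. Let $\bar x=(0,0,x_3,x_4)$. Then $Y(\bar x,y)=0$, and
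$$|P_y(x-z)-P_y(\bar x-z)|\,\rho(z)\le C\rho(x)\big[P_y(x-z)+P_y(\bar x-z)\big].$$
This is immediate if $\rho(z)\le2\rho(x)$. Otherwise it follows from $|z-\bar x|\ge\rho(z)>2|x-\bar x|$ and $|\nabla\log P_y(h)|\le C/|h|$.

Integrating against $|z|^{-1}d\sigma(z)$, we obtain, locally near $\{\rho=0\}$ in $\Omega$,
$$|Y(x,y)|\le C\rho\,\big[D(x,y)^{-1}+D(\bar x,y)^{-1}\big].$$
The function $\rho^{-2\beta}$ is locally integrable in $(x_1,x_2)$. The function $y^a(t^2+y^2)^{-1}$ is locally integrable in $(t,y)$, where $t$ is a coordinate transverse to $\Sigma$. By transversality, these two facts give the required integrability.

By Lemma 5.1 we may now use (3.5). Choose $\zeta=\zeta(|X|)$ equal to $1$ for $1\le|X|\le R$, supported in $\{1/2\le|X|\le2R\}$, and with $|\nabla\zeta|\le C/|X|$.

The function $y^ar^{-2\beta-2}|Y|^2$ is homogeneous of degree $-5$ in $\mathbf R^5_+$. Let $I<\infty$ be its integral over the unit half-sphere. Since $r\le|X|$, inequality (3.5) gives $I\log R\le CI$ for every $R>1$. Hence $I=0$ and $Y\equiv0$.

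It follows that $E=\mathbf R^2\times E'$ for a planar cone $E'$. Smoothness of $\partial E$ at $(1,0,0,0)$ forces $E'$ to be a half-plane.

Finally, the symmetry group of a cone is a compact Lie group. If it is infinite, it contains a nontrivial one-parameter subgroup, and case (a) applies. $\square$

## 6. Monotone solutions in dimension five

We use the following known results for $0<s<1/2$. In (i) and (ii), $u:\mathbf R^n\to(-1,1)$ is a nonconstant solution of $(-\Delta)^su=u-u^3$.

- **(i)** If $\partial_nu>0$ and both limits of $u$ as $x_n\to\pm\infty$ are one-dimensional, then $u$ minimizes the energy in every ball ([DFV]; see also [CCS]).
- **(ii)** If $u$ is a minimizer, then along a sequence $R_k\to\infty$ the functions $u(R_k\,\cdot)$ converge in $L^1_{\rm loc}$ to $\chi_E-\chi_{E^c}$. Here $E$ is a nontrivial cone minimizing the fractional perimeter of order $2s$. If $E$ is a half-space, then $u$ is one-dimensional [DSV, CCS].
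- **(iii)** A nontrivial minimizing cone with $E+te\subset E$ for all $t>0$ is either a half-space or invariant under translations in the direction $e$ [DFeV, Lemma 3.5].
- **(iv)** Minimizing cones in $\mathbf R^4$ are smooth away from the vertex. This follows from flatness in dimensions two [SaV] and three [T], by the dimension reduction and regularity theory of [CRS, BFV].

**Proof of Theorem 1.3.** Since $\partial_5u>0$, the solution $u$ is stable. Its limits as $x_5\to\pm\infty$ are bounded stable solutions in $\mathbf R^4$, and they are invariant under the given group. By Theorem 1.1 they are one-dimensional. Hence $u$ is a minimizer by (i).

Let $E\subset\mathbf R^5$ be a cone given by (ii). It is invariant under the group and satisfies $E+te_5\subset E$ for $t>0$. By (iii), either $E$ is a half-space or $E=E'\times\mathbf R$.

In the second case $E'$ is a minimizing cone in $\mathbf R^4$ by [CRS]. It is smooth away from the origin by (iv), so it is a stable cone in the sense of Definition 1.3. By Theorem 1.2 it is a half-space.

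In both cases $E$ is a half-space, and (ii) shows that $u$ is one-dimensional. $\square$

## References

- [BFV] B. Barrios, A. Figalli, E. Valdinoci, *Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces*, Ann. Sc. Norm. Super. Pisa 13 (2014).
- [CC] X. Cabré, A. Capella, *On the stability of radial solutions of semilinear elliptic equations in all of $\mathbf R^n$*, C. R. Math. 338 (2004).
- [CCS] X. Cabré, E. Cinti, J. Serra, *Stable solutions to the fractional Allen–Cahn equation in the nonlocal perimeter regime*, arXiv:2111.06285.
- [CS] X. Cabré, Y. Sire, *Nonlinear equations for fractional Laplacians I*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014).
- [CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010).
- [CaS] L. Caffarelli, L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations 32 (2007).
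- [CDDS] A. Capella, J. Dávila, L. Dupaigne, Y. Sire, *Regularity of radial extremal solutions for some non-local semilinear equations*, Comm. Partial Differential Equations 36 (2011).
- [CSV] E. Cinti, J. Serra, E. Valdinoci, *Quantitative flatness results and BV-estimates for stable nonlocal minimal surfaces*, J. Differential Geom. 112 (2019).
- [DPW] J. Dávila, M. del Pino, J. Wei, *Nonlocal $s$-minimal surfaces and Lawson cones*, J. Differential Geom. 109 (2018).
- [DFV] S. Dipierro, A. Farina, E. Valdinoci, *A three-dimensional symmetry result for a phase transition equation in the genuinely nonlocal regime*, Calc. Var. 57 (2018).
- [DFeV] S. Dipierro, X. Fernández-Real, E. Valdinoci, *Nonlocal minimal surfaces are generically unique, and smooth in one extra dimension*, arXiv:2607.07154.
- [DSTV] S. Dipierro, J. Serra, R. Tsiamis, E. Valdinoci, *Stable $s$-minimal hypersurfaces in dimensions seven and eight*, arXiv:2611.17249.
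- [DSV] S. Dipierro, J. Serra, E. Valdinoci, *Improvement of flatness for nonlocal phase transitions*, Amer. J. Math. 142 (2020).
- [FS] M. Fazly, Y. Sire, *Symmetry results for fractional elliptic systems and related problems*, arXiv:1402.1193.
- [FR] X. Fernández-Real, X. Ros-Oton, *Stable cones in the thin one-phase problem*, Amer. J. Math. 146 (2024).
- [FiS] A. Figalli, J. Serra, *On stable solutions for boundary reactions: a De Giorgi-type result in dimension $4+1$*, Invent. Math. 219 (2020).
- [GJ+] C. Gui, J. Jin, Q. Li, W. Xie, W. Yang, M. Zhao, *The fractional De Giorgi conjecture in dimension eight for $1/2\le s<1$*, arXiv:2612.31096.
- [O] OpenAI, *A positive resolution of De Giorgi's conjecture in dimension eight*, preprint (2026).
- [SP] T. Sanz-Perela, *Regularity of radial stable solutions to semilinear elliptic equations for the fractional Laplacian*, Commun. Pure Appl. Anal. 17 (2018).
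- [SaV] O. Savin, E. Valdinoci, *Regularity of nonlocal minimal cones in dimension 2*, Calc. Var. 48 (2013).
- [SV] Y. Sire, E. Valdinoci, *Fractional Laplacian phase transitions and boundary reactions: a geometric inequality and a symmetry result*, J. Funct. Anal. 256 (2009).
- [SZ] P. Sternberg, K. Zumbrun, *Connectivity of phase boundaries in strictly convex domains*, Arch. Rational Mech. Anal. 141 (1998).
- [T] J. Thompson, *Stable, $s$-minimal cones in $\mathbf R^3$ are flat*, arXiv:2612.44703.
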